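\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\vr}{\varrho}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{Global-in-time existence of large strong solutions to the planar compressible Navier--Stokes equations with a non-Newtonian bulk viscosity}
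\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the compressible Navier--Stokes equations on the two-dimensional torus, with a constant shear viscosity and a bulk viscosity growing polynomially in the rate of expansion, have a unique global strong solution for arbitrarily large initial data with positive density. The result covers the quadratic viscosity $\vr|\dvr u|$ of von Neumann and Richtmyer for every adiabatic exponent $\gamma>1$, and the power law $(1+|\dvr u|^2)^{a/2}$ whenever $a(\gamma-1)>1$. No vacuum forms, the density is bounded uniformly in time, and the solution converges exponentially to an equilibrium. The proof combines maximal $L^p$--$L^q$ regularity with an estimate of the effective viscous flux that is linear in the maximum of the density.
\end{abstract}

\section{Introduction}

This paper is concerned with the planar motion of a viscous barotropic gas, governed by the system
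\begin{equation}\label{NS}
\begin{alignedat}{2}
\partial_t(\vr u)+\dvr(\vr u\otimes u)+\nabla\pi(\vr)&=\dvr\mathcal S\quad&&\text{in }(0,T)\times\Omega,\\
\partial_t\vr+\dvr(\vr u)&=0&&\text{in }(0,T)\times\Omega,\\
(\vr,u)(0,\cdot)&=(\vr_0,u_0)\quad&&\text{in }\Omega.
\end{alignedat}
\end{equation}
The unknowns are the density $\vr$ and the velocity $u$, and the pressure is $\pi(\vr)=\vr^\gamma$ with $\gamma>1$. The flow is periodic in space, so that $\Omega=\R^2/\mathbb Z^2$.

The viscous stress is given by
\begin{equation}\label{stress}
\mathcal S=2\mu\,\mathbb D^Du+h(\vr,\dvr u)\,\Id,\qquad h(\vr,s)=\eta(\vr,s)s,
\end{equation}
where $\mathbb D^Du$ is the traceless part of the symmetric gradient. The shear viscosity $\mu>0$ is constant. The bulk viscosity $\eta$ depends on the rate of expansion, which makes the fluid non-Newtonian, and it may also depend on the density.

\subsection{Discussion and main result}

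When both viscosities are constant, global strong solutions exist near an equilibrium by the work of Matsumura and Nishida \cite{MaNi}. Global weak solutions for large data were constructed by Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Large smooth solutions can blow up in three dimensions, as was shown by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}.

In two dimensions, Vaigant and Kazhikhov \cite{VaKa} obtained global strong solutions for large data in the Newtonian case $\eta=\mu+\vr^\beta$, $\beta>3$. Huang and Li \cite{HuLi} relaxed the condition to $\beta>4/3$. Very recently, Fan, Jiang, Li and L\"u \cite{FJLL} reached $\beta>1$, together with more general functions of the density. The endpoint $\beta=1$ was treated by Fan, Huang and Lei \cite{FHL} and by Li, Liang and Ye \cite{LLY}. In all these works the stress is linear in $\nabla u$.

For incompressible fluids it has been known since Ladyzhenskaya \cite{Lad} that a viscosity growing like a suitable power of the velocity gradient leads to global well-posedness. The corresponding problem for compressible fluids has remained open. Mamontov \cite{Mam1,Mam2} constructed weak solutions, and studied their regularity, for exponentially growing viscosities and a linear pressure; see also Basari\'c \cite{Bas}. Feireisl, Liao and M\'alek \cite{FLM} obtained weak solutions when the bulk viscosity becomes infinite at a finite value of $|\dvr u|$, so that a bound on $\dvr u$ is part of the model. Pokorn\'y and Szlenk \cite{PoSz} dealt with a system without inertia. For stresses of polynomial growth and $\gamma>1$, the available large-data theory is that of dissipative solutions, introduced by Abbatiello, Feireisl and Novotn\'y \cite{AFN}. These satisfy the momentum equation up to a defect measure. We refer to \cite{AbFe} for a recent account.

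Local-in-time strong solutions of non-Newtonian compressible systems were constructed by Kalousek, M\'acha and Ne\v casov\'a \cite{KMN} and, with vacuum, by Al Baba, Al Taki and Hussein \cite{AAH}. Global strong solutions in one dimension are studied by Fang and Zang \cite{FaZa}. We do not know of any nonlinear stress of polynomial growth for which global strong solvability with large data has been proved in more than one dimension.

Our purpose is to prove it for the stresses \eqref{stress} that satisfy the following hypotheses. All of them are required for every $s\in\R$.
\begin{itemize}
\item[(H1)] The function $h\in C^1((0,\infty)\times\R)$ has locally Lipschitz first derivatives, $h(\vr,0)=0$ and $\partial_sh\ge0$.
\item[(H2)] There are $C_0,m>0$ such that for all $\vr>0$
\[
|s|\,\partial_sh+\vr|\partial_\vr h|\le C_0(|s|+|h|),\qquad \partial_sh\le C_0(1+\vr+|s|)^m.
\]
\item[(H3)] There are $c_0>0$ and $\kappa>2$ such that for all $\vr\ge1$
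\[
|h(\vr,s)|+\pi(\vr)\ge c_0\,\vr|s|\log^\kappa(e+\vr|s|).
\]
\end{itemize}
The quantity $\vr|\dvr u|$ is the speed at which the density of a fluid particle changes. Thus (H3) asks that the bulk stress and the pressure together grow slightly faster than linearly in this speed.

The main result reads as follows.

\begin{Theorem}\label{main}
Let $\mu>0$, $\gamma>1$, and let $h$ satisfy {\rm(H1)--(H3)}. Let $q\in(2,\infty)$ and $p\in(\frac{2q}{q-2},\infty)$. Assume that
\[
\vr_0\in W^{1,q}(\Omega),\qquad \min\vr_0>0,\qquad u_0\in B^{2-2/p}_{q,p}(\Omega),
\]
which includes every $u_0\in W^{2,q}(\Omega)$. Then \eqref{NS} has a unique global solution such that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{gathered}
\vr\in C([0,T];W^{1,q}(\Omega))\cap C^1([0,T];L^q(\Omega)),\qquad \min_{[0,T]\times\Omega}\vr>0,\\
u\in L^p(0,T;W^{2,q}(\Omega))\cap W^{1,p}(0,T;L^q(\Omega)).
\end{gathered}
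\end{equation}
Moreover, with $\vr_*=\int_\Omega\vr_0\dx$ and $u_*=\vr_*^{-1}\int_\Omega\vr_0u_0\dx$, there are $C,\alpha>0$ such that
\begin{equation}\label{decay}
\|\vr(t)\|_{L^\infty(\Omega)}\le C,\qquad
\|\vr(t)-\vr_*\|_{L^2(\Omega)}+\|u(t)-u_*\|_{H^1(\Omega)}\le Ce^{-\alpha t}
\end{equation}
for all $t\ge0$.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\eta_0>0$ and $\beta\ge0$. Let $\eta=\eta_0\vr^\beta(1+s^2)^{a/2}$ with $a>0$, or $\eta=\eta_0\vr^\beta|s|^a$ with $a\ge1$. The conclusions of Theorem \ref{main} hold if
\begin{equation}\label{exponents}
\beta+a(\gamma-1)>1.
\end{equation}
In particular, they hold for $\eta=\eta_0\vr|\dvr u|$ and every $\gamma>1$.
\end{Corollary}

\begin{proof}
Hypotheses (H1) and (H2) are immediate. Let $0<\delta<a$ and $\nu=\frac{1+\delta}{1+a}$. Young's inequality gives
\[
\vr^\beta|s|^{1+a}+\vr^\gamma\ge\vr^{\nu\beta+(1-\nu)\gamma}|s|^{1+\delta}.
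\]
As $\delta\to0$, the exponent of $\vr$ tends to $\frac{\beta+a\gamma}{1+a}$, which exceeds $1$ by \eqref{exponents}. For small $\delta$ and $\vr\ge1$ the left-hand side is therefore at least $\max\{1,(\vr|s|)^{1+\delta}\}$. This implies (H3).
\end{proof}

The law $\eta=\eta_0\vr|\dvr u|$ is the multidimensional scalar form of the viscosity introduced by von Neumann and Richtmyer \cite{vNR} for the computation of shocks. The coefficient $\eta_0$ may be arbitrarily small. The case $\beta=0$ shows that no dependence on the density is needed, and that any positive power $a$ prevents singularities if $\gamma$ is large enough.

\begin{Remark}
The proof uses the dimension two and the fact that $\mu$ is constant. It also uses (H3) for both signs of $s$, so the variant of the von Neumann--Richtmyer viscosity that is switched off in expansion is not covered. Stresses linear in $s$ do not satisfy (H3), and hence Theorem \ref{main} neither contains nor follows from \cite{FJLL,FHL}. We do not claim that \eqref{exponents} is optimal.
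\end{Remark}

The main difficulty is the upper bound for the density. If $\eta=\eta(\vr)$, then $(\mu+\eta)\dvr u$ is the material derivative of a function of $\vr$. This identity is the starting point of \cite{VaKa,HuLi,FJLL,FHL}, where it supplies higher integrability of the density. It has no counterpart for a nonlinear $h$, and we have only the energy at our disposal.

We argue as follows. Let $F$ be the effective viscous flux and suppose that $\vr\le R$. We use a functional, not quadratic in $\nabla u$, which by (H3) is comparable to the sum of the dissipation rate and $R^{\gamma-1}$. It leads to the estimate
\[
\int_{\{\|F\|_{L^\infty}\ge(R/4)^\gamma\}}\frac{\|F\|_{L^\infty}}{\log^2\|F\|_{L^\infty}}\dt\le CR
\]
on time intervals whose length is a power of $R$. By (H3) again, raising the density of a particle from $R/2$ to $R$ requires this integral to be at least of order $R\log^{\kappa-2}R$. Hence $R$ cannot be large.

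Several tools come from the Newtonian theory. The estimates of the material acceleration go back to Hoff \cite{Hoff}, and their logarithmic form in the plane to Desjardins \cite{Des} and Perepelitsa \cite{Per}; see also \cite{HuLi}. Bounds for time integrals of $\|F\|_{L^\infty}$ in terms of $R$ are used to control the density in \cite{FJLL,FHL}. Dividing a differential inequality by a high power of the unknown is a device of Foias, Guillop\'e and Temam \cite{FGT}.

In Section \ref{sec:global} we deduce Theorem \ref{main} from the density bound. That bound is proved in Section \ref{sec:density}. The Appendix states the results that we quote.

\subsection{Notation}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and omit $\Omega$ from function spaces and integrals. We set $(\nabla u)_{ij}=\partial_ju_i$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
\theta=\dvr u,\qquad\omega=\curl u=\partial_1u_2-\partial_2u_1,\qquad \dot f=\partial_tf+u\cdot\nabla f.
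\]
Let $\V_T=L^p(0,T;W^{2,q})\cap W^{1,p}(0,T;L^q)$. A \emph{strong solution on $[0,T]$} is a pair in the class \eqref{class} that satisfies \eqref{NS} almost everywhere. A strong solution on $[0,T^*)$ is one on each $[0,T]$ with $T<T^*$.

We have $\V_T\subset C([0,T];B^{2-2/p}_{q,p})$. Since $\frac2p+\frac2q<1$, the space $B^{2-2/p}_{q,p}$ embeds into $C^{1,\delta}(\Omega)$ for some $\delta>0$. Interpolation with $\V_T\subset C^{1-1/p}([0,T];L^q)$ gives $\V_T\subset C^{\sigma_0}([0,T];C^1(\Omega))$ for some $\sigma_0>0$. Extending by zero to negative times, we obtain
\begin{equation}\label{embed}
\|\nabla w\|_{L^\infty((0,T)\times\Omega)}\le CT^{\sigma_0}\|w\|_{\V_T}\qquad\text{if }w(0)=0,\ T\le1,
\end{equation}
with $C$ independent of $T$.

We may assume that $m\ge\max\{2,\gamma\}$ in (H2). Put
\[
b(\vr,s)=\mu s+h(\vr,s),\qquad B(\vr,s)=\int_0^sb(\vr,s')\,\mathrm ds'.
\]
By (H1), $b$ is increasing in $s$ and $|b|=\mu|s|+|h|$. By (H2), $|\partial_s(sb)|+\vr|\partial_\vr b|\le C|b|$. Integration in $s$ yields
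\begin{equation}\label{Bprop}
c\,bs\le B\le bs,\qquad \vr|\partial_\vr B|\le C\,bs.
\end{equation}
Distinguishing $|s|\le1$ and $|s|>1$ in (H2), we also get
\begin{equation}\label{bprop}
|b|\le C(1+\vr)^m|s|\ \text{ if }|s|\le1,\qquad |b|\le bs\ \text{ if }|s|\ge1,\qquad \partial_sh\le C(1+\vr)^m+C|b|.
\end{equation}
For a solution, the functions $h,b,B$ and their derivatives are evaluated at $(\vr,\theta)$.

In two dimensions $\dvr(2\mathbb D^Du)=\Delta u=\nabla\theta+\nabla^\perp\omega$. The momentum equation therefore takes the two forms
\begin{equation}\label{mom}
\vr\dot u=\dvr\bigl(\mu\nabla u+(h-\pi)\Id\bigr)=\nabla F+\mu\nabla^\perp\omega,\qquad F=b-\pi.
\end{equation}
The function $F$ is the effective viscous flux. We shall work with the functions of time
\[
D=\int(b\theta+\mu\omega^2)\dx,\qquad
Y=\int\Bigl(B-\pi\theta+\frac\mu2\omega^2\Bigr)\dx,\qquad
Z=\int\vr|\dot u|^2\dx.
\]
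Observe that $D\ge\mu\|\nabla u\|_2^2$. A strong solution conserves mass and momentum, and it satisfies the energy identity
\begin{equation}\label{energy}
\int\Bigl(\frac12\vr|u|^2+\frac{\pi}{\gamma-1}\Bigr)(t)\dx+\int_0^tD\,\mathrm d\tau=E_0,
\end{equation}
where $E_0$ is the initial energy.

Unless stated otherwise, the positive constants $c$ and $C$ depend only on
\begin{equation}\label{data}
\mu,\ \gamma,\ C_0,\ m,\ c_0,\ \kappa,\ \vr_*,\ \|\vr_0\|_\infty,\ E_0,\ D(0).
\end{equation}
A subscript indicates a further dependence.

\section{Global-in-time well-posedness}\label{sec:global}

This section contains the proof of Theorem \ref{main}. We construct a maximal solution in Lagrangian coordinates and derive the basic inequalities for its acceleration. With the help of Theorem \ref{density} we then show that it is global and converges to an equilibrium. The proof of Theorem \ref{density} does not use Subsections \ref{sec:cont} and \ref{sec:decay}.

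\subsection{Local solutions in Lagrangian coordinates}

Given a strong solution on $[0,T]$, let $X$ be the flow of $u$, that is, $\partial_tX=u(t,X)$ and $X(0,y)=y$. Each $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\Omega$. We set
\[
v=u\circ X,\qquad G=\nabla_yX=\Id+\int_0^t\nabla_yv\,\mathrm d\tau.
\]
Then $G\in C([0,T];W^{1,q})$ and $v\in\V_T$. The continuity equation says that $\vr\circ X=\vr_0/\det G$. By the Piola identity, \eqref{mom} becomes
\begin{equation}\label{lagr}
\vr_0\partial_tv=\dvr_y\Sigma(\vr_0,G,\nabla_yv),\qquad v(0)=u_0,
\end{equation}
where, for $r>0$ and $\det G>0$,
\[
\Sigma(r,G,H)=\Bigl[\mu HG^{-1}+\Bigl(h\Bigl(\frac r{\det G},\tr(HG^{-1})\Bigr)-\pi\Bigl(\frac r{\det G}\Bigr)\Bigr)\Id\Bigr]\cof G
\]
and $\cof G=(\det G)G^{-\top}$. Conversely, a solution $v\in\V_T$ of \eqref{lagr} for which $G$ is uniformly close to $\Id$ defines a strong solution of \eqref{NS}. For every matrix $M$ we have
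\begin{equation}\label{elliptic}
\partial_H\Sigma[M]:M=\det G\,\Bigl(\mu|MG^{-1}|^2+\partial_sh\,\bigl(\tr(MG^{-1})\bigr)^2\Bigr)\ge\mu\det G\,|MG^{-1}|^2.
\end{equation}

The next proof follows the scheme of \cite{KMN}: the Lagrangian system is linearized at the initial datum and solved by maximal regularity. We include it because our $h$ depends on $\vr$ and is less smooth than is assumed there.

\begin{Proposition}\label{local}
Under the assumptions of Theorem \ref{main} there is a unique maximal strong solution, defined on some $[0,T^*)$ with $0<T^*\le\infty$. If $T^*<\infty$, then $u\notin\V_{T^*}$.
\end{Proposition}

\begin{proof}
In this proof the constants depend on $h,p,q$ and the initial data. For $v\in\V_T$ put $G_v=\Id+\int_0^t\nabla v\,\mathrm d\tau$ and $U_v=(\vr_0,G_v,\nabla v)$, and let $U_0=(\vr_0,\Id,\nabla u_0)$. By the chain rule,
\[
\dvr\Sigma(U_v)=\mathcal A(U_v)\nabla^2v+\mathcal B(U_v)\nabla G_v+\mathcal C(U_v)\nabla\vr_0.
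\]
The coefficients $\mathcal A,\mathcal B,\mathcal C$ are first derivatives of $\Sigma$, so they are locally Lipschitz by (H1). Equation \eqref{lagr} reads $\mathcal Lv=\mathcal N(v)$ with
\begin{align*}
\mathcal Lv&=\vr_0\partial_tv-\mathcal A(U_0)\nabla^2v=\vr_0\partial_tv-\mu\Delta v-\partial_sh(\vr_0,\dvr u_0)\nabla\dvr v,\\
\mathcal N(v)&=\bigl(\mathcal A(U_v)-\mathcal A(U_0)\bigr)\nabla^2v+\mathcal B(U_v)\nabla G_v+\mathcal C(U_v)\nabla\vr_0.
\end{align*}
Theorem \ref{maxreg} applies to $\vr_0^{-1}\mathcal L$. Let $\bar v\in\V_1$ solve $\mathcal L\bar v=0$, $\bar v(0)=u_0$. For $T\le1$ define
\[
K_T=\{v\in\V_T:\ v(0)=u_0,\ \|v-\bar v\|_{\V_T}\le1\}.
\]
By \eqref{embed}, H\"older's inequality in time and the continuity of $\nabla\bar v$, all $v,v'\in K_T$ satisfy
\begin{align*}
\|U_v-U_0\|_{L^\infty((0,T)\times\Omega)}+\|\nabla G_v\|_{L^\infty(0,T;L^q)}&\le\varepsilon(T),\\
\|U_v-U_{v'}\|_{L^\infty((0,T)\times\Omega)}+\|\nabla G_v-\nabla G_{v'}\|_{L^\infty(0,T;L^q)}&\le\varepsilon(T)\|v-v'\|_{\V_T},
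\end{align*}
where $\varepsilon(T)\to0$ as $T\to0$. For small $T$, the values of $U_v$ thus lie in a fixed compact subset of the domain of $\Sigma$, and
\begin{align*}
\|\mathcal N(v)\|_{L^p(0,T;L^q)}&\le C\bigl(\varepsilon(T)+T^{1/p}\bigr),\\
\|\mathcal N(v)-\mathcal N(v')\|_{L^p(0,T;L^q)}&\le C\varepsilon(T)\|v-v'\|_{\V_T}.
\end{align*}
Let $\mathcal L^{-1}:L^p(0,T;L^q)\to\V_T$ be the solution operator with zero initial value. Its norm is bounded independently of $T\le1$, as one sees by extending the right-hand side by zero. Hence $v\mapsto\bar v+\mathcal L^{-1}\mathcal N(v)$ is a contraction of $K_T$ for small $T$, which gives a local solution.

Any solution of \eqref{lagr} belongs to $K_T$ once $T$ is small enough, so it agrees with this one near $t=0$. The values of a strong solution at any time are again admissible initial data. Uniqueness and the existence of a maximal solution follow.

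If $T^*<\infty$ and $u\in\V_{T^*}$, then the flow is defined on $[0,T^*]$. The formula $\vr\circ X=\vr_0/\det G$ extends the solution to $[0,T^*]$ within the class \eqref{class}. It can then be continued beyond $T^*$, which contradicts maximality.
\end{proof}

\subsection{The acceleration and the effective viscous flux}

From now on $(\vr,u)$ is the maximal solution. Note that $\vr$, $\nabla u$ and $F$ are continuous on $[0,T^*)\times\Omega$.

\begin{Lemma}\label{identities}
We have $\dot u\in L^2_{loc}(0,T^*;H^1)$. The functions $Y$ and $Z$ are locally absolutely continuous on $(0,T^*)$, and almost everywhere
\begin{align}
Y'+Z&\le C\int(|F|+|\omega|)|\nabla u|^2\dx+C\int\pi\theta^2\dx,\label{first}\\
Z'+\mu\|\nabla\dot u\|_2^2&\le C\int\Bigl((1+\partial_sh)|\nabla u|^4+(|b|+\pi)^2|\nabla u|^2\Bigr)\dx.\label{second}
\end{align}
\end{Lemma}

\begin{proof}
Fix $T<T^*$ and let $w_\tau(t)=(v(t+\tau)-v(t))/\tau$ for $t<T-\tau$. By \eqref{lagr} and the mean value theorem,
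\[
\vr_0\partial_tw_\tau=\dvr_y(\mathcal A_\tau\nabla_yw_\tau+g_\tau).
\]
Here $\mathcal A_\tau$ is an average of values of $\partial_H\Sigma$, and $g_\tau$ comes from the increment of $G$. Since $\partial_tG=\nabla_yv$ is bounded, both $\mathcal A_\tau$ and $g_\tau$ are bounded uniformly in $\tau$. By \eqref{elliptic}, $\mathcal A_\tau$ is uniformly positive definite. Furthermore $w_\tau$ is bounded in $L^2(0,T-\tau;L^2)$. Testing with $tw_\tau$, we bound $\int_0^{T-\tau}t\|\nabla_yw_\tau\|_2^2\dt$ independently of $\tau$. Therefore
\[
w:=\partial_tv=\dot u\circ X\in L^2_{loc}(0,T^*;H^1).
\]
The chain rule now gives $\partial_t[\Sigma(\vr_0,G,\nabla_yv)]\in L^2_{loc}(0,T^*;L^2)$, and so
\[
\vr_0\partial_tw=\dvr_y\partial_t[\Sigma]\in L^2_{loc}(0,T^*;H^{-1}).
\]
Mollification in time shows that $Z=\int\vr_0|w|^2\dy$ has a locally absolutely continuous representative, and that
\begin{equation}\label{Zlagr}
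\frac12Z'=-\int\partial_t[\Sigma]:\nabla_yw\dy.
\end{equation}

Material derivatives are understood as $\dot f\circ X=\partial_t(f\circ X)$. From $(\nabla u)\circ X=\nabla_yv\,G^{-1}$ we see that the material derivative of $\nabla u$ is $\nabla\dot u-(\nabla u)^2$. Since $(\nabla u)^2=\theta\nabla u-(\det\nabla u)\Id$, it follows that
\begin{equation}\label{material}
\dot\theta=\dvr\dot u-\theta^2+2\det\nabla u,\qquad\dot\omega=\curl\dot u-\theta\omega,\qquad\dot\vr=-\vr\theta.
\end{equation}
Testing \eqref{mom} with $\dot u$ gives $Z=-\int(F\dvr\dot u+\mu\omega\curl\dot u)\dx$. We differentiate $Y$ by means of the formula $\ddt\int f\dx=\int(\dot f+f\theta)\dx$ and \eqref{material}, and obtain
\[
Y'+Z=\int\Bigl(F(2\det\nabla u-\theta^2)-\frac\mu2\omega^2\theta+(B-\vr\partial_\vr B)\theta+(\gamma-1)\pi\theta^2\Bigr)\dx.
\]
By \eqref{Bprop}, $|(B-\vr\partial_\vr B)\theta|\le C|b|\theta^2\le C(|F|+\pi)\theta^2$. This proves \eqref{first}.

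Let $\mathcal T=\mu\nabla u+(h-\pi)\Id$, so that $\Sigma=(\mathcal T\circ X)\cof G$. We have $\partial_t\cof G=[(\theta\Id-\nabla u^\top)\circ X]\cof G$. In Eulerian variables, \eqref{Zlagr} thus reads
\[
\frac12Z'=-\int\bigl(\dot{\mathcal T}+\mathcal T(\theta\Id-\nabla u^\top)\bigr):\nabla\dot u\dx,
\]
where
\[
\dot{\mathcal T}=\mu\nabla\dot u-\mu(\nabla u)^2+\Bigl(\partial_sh\,\bigl(\dvr\dot u-\tr[(\nabla u)^2]\bigr)-(\vr\partial_\vr h-\gamma\pi)\theta\Bigr)\Id.
\]
Since $|h|+\vr|\partial_\vr h|\le C|b|$, we get
\begin{multline*}
\frac12Z'+\mu\|\nabla\dot u\|_2^2+\int\partial_sh\,(\dvr\dot u)^2\dx\\
\le C\int\partial_sh\,|\nabla u|^2|\dvr\dot u|\dx+C\int\bigl(|\nabla u|^2+(|b|+\pi)|\nabla u|\bigr)|\nabla\dot u|\dx.
\end{multline*}
Young's inequality yields \eqref{second}.
\end{proof}

If $w\in H^1$ has mean $\bar w$ and $\int\vr w\dx=0$, then $\vr_*|\bar w|\le\|\vr\|_\gamma\|w-\bar w\|_{\gamma/(\gamma-1)}$. By \eqref{energy} and the Sobolev--Poincar\'e inequality,
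\begin{equation}\label{poincare}
\|w\|_r\le C_r\|\nabla w\|_2\qquad\text{if }\int\vr w\dx=0,\quad r<\infty.
\end{equation}
This applies to $w=\dot u$ and to $w=u-u_*$.

\begin{Lemma}\label{flux}
Let $R\ge1$ and $2\le r<\infty$. At almost every time at which $\max\vr\le R$,
\begin{align}
\|F\|_{H^1}+\|\omega\|_{H^1}&\le C\bigl(\sqrt{RZ}+1+D\bigr),\label{FH1}\\
\|\nabla u\|_r&\le C_r\bigl(\sqrt{RZ}+D+R^\gamma\bigr),\label{gradu}\\
\|\nabla F\|_r+\|\nabla\omega\|_r&\le C_rR\|\nabla\dot u\|_2.\label{FW1r}
\end{align}
\end{Lemma}

\begin{proof}
Equation \eqref{mom} is the Helmholtz decomposition of $\vr\dot u$, so
\[
\|\nabla F\|_r+\|\nabla\omega\|_r\le C_r\|\vr\dot u\|_r.
\]
Together with \eqref{poincare} this gives \eqref{FW1r}. For $r=2$ the right-hand side is at most $C\sqrt{RZ}$.

The mean of $\omega$ vanishes. To estimate the mean $\bar F$ of $F$, consider the set on which $\vr\le4\vr_*$ and $b\theta\le4D$. Its measure is at least $1/2$ by Chebyshev's inequality, and $|F|\le C(1+D)$ on it by \eqref{bprop}. Hence $|\bar F|\le C(1+D)+2\|F-\bar F\|_1$, and \eqref{FH1} follows from the Poincar\'e inequality. Finally, \eqref{gradu} follows from \eqref{CZ}, the bound $\mu|\theta|\le|F|+R^\gamma$ and \eqref{FH1}.
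\end{proof}

\subsection{The continuation argument}\label{sec:cont}

Suppose that $T^*<\infty$ and put $t_0=T^*/2$. In this subsection the constants may also depend on $T^*$, $p$, $q$, $h$ and on the solution up to the time $t_0$. All estimates are on $[t_0,T^*)$. Theorem \ref{density} bounds $\vr$ and $D$, and hence also $|Y|$. Integrating its last assertion, we arrive at
\begin{equation}\label{start}
\vr\le C,\qquad\|\nabla u\|_2^2+D\le C,\qquad\int_{t_0}^{T^*}Z\dt\le C.
\end{equation}

\emph{Step 1: the acceleration.} By Lemma \ref{flux},
\begin{equation}\label{Lr}
\|F\|_r+\|\nabla u\|_r\le C_r(1+Z)^{1/2},\qquad r<\infty.
\end{equation}
In particular $\|\nabla u\|_5\le\|\nabla u\|_2^{1/3}\|\nabla u\|_{20}^{2/3}\le C(1+Z)^{1/3}$. By \eqref{bprop} we have $\partial_sh+|b|+\pi\le C(1+|F|)$. Therefore \eqref{second} gives
\[
Z'+\mu\|\nabla\dot u\|_2^2\le C(1+\|F\|_5)\|\nabla u\|_5^4+C(1+\|F\|_{10/3})^2\|\nabla u\|_5^2\le C(1+Z)^2.
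\]
Since $Z$ is integrable by \eqref{start}, Gronwall's lemma yields
\begin{equation}\label{Zbound}
Z\le C,\qquad\int_{t_0}^{T^*}\|\nabla\dot u\|_2^2\dt\le C.
\end{equation}

\emph{Step 2: the density.} Let $g=1+\|F\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}$. By Lemma \ref{flux} and \eqref{Zbound}, $g\in L^2(t_0,T^*)$. Since $q>2$,
\[
\|F\|_\infty+\|\theta\|_\infty+\|\omega\|_\infty\le Cg.
\]
The equation $\dot\vr=-\vr\theta$ then implies $\vr\ge c$. Consequently $|\partial_\vr h-\pi'|\le C(1+|F|)$, and the identity
\begin{equation}\label{gradF}
\nabla F=\partial_sb\,\nabla\theta+(\partial_\vr h-\pi')\nabla\vr,\qquad\partial_sb\ge\mu,
\end{equation}
together with \eqref{CZ}, shows that
\[
\|\nabla^2u\|_q\le C(\|\nabla\theta\|_q+\|\nabla\omega\|_q)\le CgN,\qquad N:=e+\|\nabla\vr\|_q.
\]
We now argue as in \cite{HLX}. By \eqref{BKM}, $\|\nabla u\|_\infty\le Cg\log(e+gN)\le Cg^2\log N$. The material derivative of $\nabla\vr$ equals $-\nabla u^\top\nabla\vr-\theta\nabla\vr-\vr\nabla\theta$, so
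\[
N'\le C\|\nabla u\|_\infty N+C\|\nabla\theta\|_q\le Cg^2N\log N.
\]
Thus $N$ is bounded. By \eqref{Lr}, \eqref{Zbound} and \eqref{poincare}, the functions $F$ and $\nabla u$ are bounded in every $L^r$ with $r<\infty$, and $u$ is bounded. Hence $\partial_t\vr=-u\cdot\nabla\vr-\vr\theta$ is bounded in $L^q$. It follows by interpolation that $\vr$ is uniformly continuous on $[0,T^*)\times\Omega$.

\emph{Step 3: the divergence.} We divide \eqref{mom} by $\vr$ and take the divergence. Using \eqref{gradF} and $\vr^{-1}\nabla^\perp\omega=\nabla^\perp(\omega/\vr)+\omega\vr^{-2}\nabla^\perp\vr$, we find the scalar equation
\begin{equation}\label{scalar}
\partial_t\theta-\dvr\Bigl(\frac{\partial_sb}{\vr}\nabla\theta\Bigr)=\dvr f,\qquad
f=\frac{\partial_\vr h-\pi'}{\vr}\nabla\vr+\frac{\mu\omega}{\vr^2}\nabla^\perp\vr-(u\cdot\nabla)u.
\end{equation}
Fix $r\in(2,q)$. By Step 2, $f\in L^\infty(t_0,T^*;L^r)$ and $\partial_sb/\vr\ge c$.

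An upper bound for the coefficient is not yet known near $T^*$, but De Giorgi's truncation argument does not need one. Let $\sigma=1-2/r$. For $k\ge\|\theta(t_0)\|_\infty$ put
\[
\theta_k=(\theta-k)_+,\qquad\psi(k)=\int_{t_0}^{T^*}|\{\theta(t,\cdot)>k\}|^\sigma\dt.
\]
We test \eqref{scalar} with $\theta_k$ on $(t_0,t)$, $t<T^*$, and obtain
\[
\sup_{[t_0,T^*)}\|\theta_k\|_2^2+\int_{t_0}^{T^*}\|\nabla\theta_k\|_2^2\dt\le C\int_{t_0}^{T^*}\!\!\int_{\{\theta>k\}}|f|^2\dx\dt\le C\psi(k).
\]
The exponents $r_1=2(1+\sigma)$ and $r_2=r_1/\sigma$ satisfy $\frac1{r_1}+\frac1{r_2}=\frac12$. By the Gagliardo--Nirenberg inequality, for $l>k$,
\[
(l-k)^{r_1}\psi(l)\le\int_{t_0}^{T^*}\|\theta_k\|_{r_2}^{r_1}\dt\le C\psi(k)^{1+\sigma}.
\]
Lemma \ref{stampacchia} shows that $\theta$ is bounded above. The same argument applies to $-\theta$. Hence $\partial_sb/\vr$ is bounded, and by Theorem \ref{nash} the function $\theta$ is uniformly continuous on $[0,T^*)\times\Omega$.

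\emph{Step 4: conclusion.} The velocity solves the linear system
\[
\partial_tu-\frac\mu\vr\Delta u-\frac{\partial_sh}\vr\nabla\dvr u=\frac{\partial_\vr h-\pi'}{\vr}\nabla\vr-(u\cdot\nabla)u.
\]
By Steps 2 and 3, the coefficients extend continuously to $[0,T^*]\times\Omega$, the first of them remains positive, and the right-hand side belongs to $L^\infty(0,T^*;L^q)$. Theorem \ref{maxreg} provides a solution in $\V_{T^*}$ with initial value $u_0$. By uniqueness on each $[0,T]$, $T<T^*$, it equals $u$. This contradicts Proposition \ref{local}, and so $T^*=\infty$.

\subsection{Convergence to the equilibrium}\label{sec:decay}

The first bound in \eqref{decay} is part of Theorem \ref{density}. For the second we use the usual test function for the pressure, cf.\ \cite{FJLL,AbFe}. The constants again depend only on \eqref{data}.

After a Galilean transformation we may assume that $u_*=0$. Define
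\[
\mathcal E=\int\Bigl(\frac12\vr|u|^2+\frac{\pi(\vr)-\pi(\vr_*)-\pi'(\vr_*)(\vr-\vr_*)}{\gamma-1}\Bigr)\dx,\qquad
I=\int\vr u\cdot\nabla\Delta^{-1}(\vr-\vr_*)\dx.
\]
Then $\mathcal E'=-D$. Since $\vr$ is bounded, $\mathcal E$ is comparable to $\int\vr|u|^2\dx+\|\vr-\vr_*\|_2^2$, and $|I|\le C\mathcal E$. The equations give
\begin{multline*}
I'=\int\bigl(\pi(\vr)-\pi(\vr_*)\bigr)(\vr-\vr_*)\dx-\int b\,(\vr-\vr_*)\dx\\
+\int\vr u\otimes u:\nabla^2\Delta^{-1}(\vr-\vr_*)\dx-\int\vr u\cdot\nabla\Delta^{-1}\dvr(\vr u)\dx.
\end{multline*}
The first term is at least $c\|\vr-\vr_*\|_2^2$. In the second we use $|b|\le C|\theta|+b\theta$, which follows from \eqref{bprop}. The last two are bounded in absolute value by $C\|u\|_4^2\le CD$, owing to \eqref{poincare}. Hence $I'\ge c\|\vr-\vr_*\|_2^2-CD$.

For a small fixed $\delta>0$, the function $\mathcal E-\delta I$ is therefore comparable to $\mathcal E$ and satisfies $(\mathcal E-\delta I)'\le-c(D+\|\vr-\vr_*\|_2^2)\le-c\mathcal E$. Thus, for some $\alpha>0$,
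\[
\mathcal E(t)+\int_t^\infty D\,\mathrm d\tau\le Ce^{-4\alpha t}.
\]
Since $\int\theta\dx=0$, we may replace $\pi$ by $\pi-\pi(\vr_*)$ in the definition of $Y$. With \eqref{Bprop} this gives $cD-C\mathcal E\le Y\le C(D+\mathcal E)$. For $t>1$ there is $\tau\in[t-e^{-2\alpha t},t]$ with $D(\tau)\le Ce^{-2\alpha t}$. As $Y'\le C$ by Theorem \ref{density}, we get
\[
Y(t)\le Y(\tau)+Ce^{-2\alpha t}\le Ce^{-2\alpha t},
\]
and hence $D(t)\le Ce^{-2\alpha t}$. For $t\le1$ the same bound holds because $D\le C$. In view of \eqref{poincare}, this proves \eqref{decay}.

Theorem \ref{main} is thereby reduced to Theorem \ref{density}.

\section{Upper bound for the density}\label{sec:density}

This section is devoted to the following a priori estimate.

\begin{Theorem}\label{density}
Let {\rm(H1)--(H3)} hold and let $(\vr,u)$ be a strong solution on $[0,T^*)$, $T^*\le\infty$. There is a constant $C$, depending only on the quantities \eqref{data}, such that
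\[
\vr\le C\ \text{ on }[0,T^*)\times\Omega,\qquad D\le C\ \text{ on }[0,T^*),\qquad Y'+\tfrac12Z\le C\ \text{ a.e.\ on }(0,T^*).
\]
\end{Theorem}

Throughout, $R\ge16$ is a parameter, and the constants are independent of $R$ and of time. We call an interval $[t_1,t_2]\subset(0,T^*)$ \emph{admissible} if
\begin{equation}\label{admissible}
\vr\le R\ \text{ on }[t_1,t_2]\times\Omega,\qquad t_2-t_1\le2R^m,\qquad D(t_1)\le D(0)+E_0+1.
\end{equation}
We put $D_R=D+R^{-m}$. On an admissible interval, \eqref{energy} gives
\begin{equation}\label{DR}
\int_{t_1}^{t_2}D_R\dt\le E_0+2.
\end{equation}

The functional $Y$ has no sign. Using only the linear part of $b$, one would have to add a constant of order $R^\gamma$ to make it positive. The first use of (H3) is to reduce this constant by a factor $R$.

\begin{Lemma}\label{coercive}
There is a constant $C_1$ such that, at every time at which $\max\vr\le R$, the function $\Y=Y+C_1R^{\gamma-1}$ satisfies
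\begin{equation}\label{Ycomp}
\Y\ge e,\qquad c(D+R^{\gamma-1})\le\Y\le C(D+R^{\gamma-1}).
\end{equation}
\end{Lemma}

\begin{proof}
We claim that for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{pis}
\pi(\vr)|s|\le\varepsilon\,b(\vr,s)s+C_\varepsilon R^{\gamma-1}\pi(\vr)\qquad\text{for }0<\vr\le R,\ s\in\R.
\end{equation}
Only the case $|s|>C_\varepsilon R^{\gamma-1}$ needs attention. If $\vr\le1$, then $|b|\ge\mu C_\varepsilon\ge\mu C_\varepsilon\pi$. If $1\le\vr\le R$, then (H3) gives
\[
|b|\ge c_0\vr|s|-\pi\ge(c_0C_\varepsilon-1)\pi.
\]
For large $C_\varepsilon$ we get $\pi\le\varepsilon|b|$ in both cases, which proves \eqref{pis}.

By \eqref{pis} and \eqref{energy}, $|\int\pi\theta\dx|\le\varepsilon D+C_\varepsilon(\gamma-1)E_0R^{\gamma-1}$. The remaining part of $Y$ is comparable to $D$ by \eqref{Bprop}. It suffices to take $\varepsilon$ small and then $C_1$ large.
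\end{proof}

Since $\Y\ge e$, multiplicative constants can be absorbed into powers of $\Y$. As $\gamma>1$, we deduce from \eqref{Ycomp} that
\begin{equation}\label{powers}
R\le\Y^C,\qquad D_R\le1+D\le C\Y,\qquad R^\gamma\le CR\Y.
\end{equation}
We set $W=\Y+Z$. By \eqref{gradu} and \eqref{powers},
\begin{equation}\label{gradW}
R+\|\nabla u\|_r\le W^{C_r},\qquad r<\infty.
\end{equation}

\begin{Lemma}\label{level1}
Almost everywhere on an admissible interval,
\begin{equation}\label{Yineq}
\Y'+\tfrac12Z\le CRD_R\,\Y\log\Y.
\end{equation}
Consequently, the function $\zeta_1=Z/(\Y\log\Y)$ satisfies
\begin{equation}\label{zeta1}
\log\log\Y(t_2)+\int_{t_1}^{t_2}\zeta_1\dt\le CR.
\end{equation}
\end{Lemma}

\begin{proof}
We first note that for $f\in H^1$, $g\in L^2$ and any positive $\lambda\ge\|g\|_1$,
\begin{equation}\label{product}
\int|fg|\dx\le C\lambda\|f\|_{H^1}\log^{1/2}\Bigl(e+\frac{\|g\|_2}{\lambda}\Bigr).
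\end{equation}
Indeed, take $r=2\log(e+\|g\|_2/\lambda)$. Then $\|g\|_{r/(r-1)}\le\lambda(\|g\|_2/\lambda)^{2/r}\le e\lambda$, and \eqref{product} follows from H\"older's inequality and \eqref{trudinger}.

We apply \eqref{product} in \eqref{first} with $f=F$ and $f=\omega$, $g=|\nabla u|^2$ and $\lambda=D_R/\mu$. By \eqref{gradW}, $\|g\|_2/\lambda\le\mu R^m\|\nabla u\|_4^2\le W^C$. Using \eqref{FH1}, and then Young's inequality and \eqref{powers}, we obtain
\begin{equation}\label{pre}
\begin{split}
\Y'+Z&\le C\bigl(\sqrt{RZ}+1+D\bigr)D_R\log^{1/2}W+CR^\gamma D\\
&\le\tfrac14Z+K\Y\log W,\qquad K:=C_2RD_R,
\end{split}
\end{equation}
with a suitable constant $C_2$. For $x\ge0$ and $L\ge1$ one has $\log(1+x)\le\log L+x/L$. With $x=Z/\Y$ and $L=1+4K$ this gives
\[
K\Y\log W\le K\Y\log\Y+K\Y\log(1+4K)+\tfrac14Z.
\]
By \eqref{powers}, $\log(1+4K)\le C\log\Y$. Inserting these bounds into \eqref{pre} proves \eqref{Yineq}.

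To get \eqref{zeta1}, we divide \eqref{Yineq} by $\Y\log\Y$ and integrate. Here we use \eqref{DR} and the bound $\Y(t_1)\le CR^{\gamma-1}$, which follows from \eqref{admissible}.
\end{proof}

The gradient of the acceleration will enter only through a logarithm, so a crude estimate is enough.

\begin{Lemma}\label{level2}
There is a constant $n\ge2$ such that, on every admissible interval, the function $\zeta_2=\|\nabla\dot u\|_2^2/W^n$ satisfies
\begin{equation}\label{zeta2}
\int_{t_1}^{t_2}\zeta_2\dt\le C.
\end{equation}
\end{Lemma}

\begin{proof}
By (H2), the integrand in \eqref{second} is at most $C(R+|\nabla u|)^{2m+4}$. By \eqref{gradW}, its integral is bounded by a power of $W$. So is the right-hand side of \eqref{Yineq}. Since also $R^m\le W^C$, there is $n\ge2$ such that
\[
W'+\mu\|\nabla\dot u\|_2^2\le R^{-m}W^n.
\]
Dividing by $W^n$ and integrating, we obtain
\[
\mu\int_{t_1}^{t_2}\zeta_2\dt\le R^{-m}(t_2-t_1)+\frac{W(t_2)^{1-n}}{n-1}\le3.\qedhere
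\]
\end{proof}

We can now estimate the flux at the times when it is comparable to the maximal pressure or larger.

\begin{Proposition}\label{key}
Let $\Phi(t)=\|F(t)\|_\infty$. There is a constant $R_0\ge16$ such that, for $R\ge R_0$ and every admissible interval,
\begin{equation}\label{keyest}
\int_A\frac{\Phi}{\log^2\Phi}\dt\le CR,\qquad A:=\{t\in[t_1,t_2]:\ \Phi(t)\ge(R/4)^\gamma\}.
\end{equation}
\end{Proposition}

\begin{proof}
Put
\[
\Gamma=RD+\zeta_1+\zeta_2,\qquad\Lambda=\log(R+\Gamma)\ge1.
\]
By \eqref{energy}, \eqref{zeta1} and \eqref{zeta2},
\begin{equation}\label{Gamma}
\int_{t_1}^{t_2}\Gamma\dt\le CR.
\end{equation}
By \eqref{Ycomp}, $\Y\le(R+\Gamma)^C$. Bounds of the same form follow in turn for $Z=\zeta_1\Y\log\Y$, for $\|\nabla\dot u\|_2^2=\zeta_2W^n$ and, by Lemma \ref{flux}, for $\|F\|_{W^{1,4}}$. The Brezis--Wainger inequality \eqref{BW} and \eqref{FH1} therefore give
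\[
\Phi\le C\bigl(\sqrt{RZ}+1+D\bigr)\Lambda^{1/2}.
\]
Using \eqref{Ycomp} once more, we have
\[
RZ=R\zeta_1\Y\log\Y\le C\zeta_1(RD+R^\gamma)\Lambda\le C(\Gamma^2+\Gamma R^\gamma)\Lambda.
\]
By Young's inequality and $\Lambda\le\log R+\Gamma$, it follows that
\[
\Phi\le C\bigl(\Gamma+\sqrt{\Gamma R^\gamma}+1\bigr)\Lambda\le\tfrac14(R/4)^\gamma+C\log R+C\Gamma\Lambda^2.
\]
We choose $R_0$ so that the term $C\log R$ does not exceed $\frac14(R/4)^\gamma$ for $R\ge R_0$. Then
\[
\Phi\le C\Gamma\Lambda^2\qquad\text{a.e.\ on }A.
\]
On $A$ we have $\Phi\ge R/4\ge4$. If $\Gamma\le\Phi$, then $\Lambda\le\log(5\Phi)\le C\log\Phi$, and so $\Phi/\log^2\Phi\le C\Gamma$. If $\Gamma>\Phi$, the last inequality is trivial. Now \eqref{keyest} follows from \eqref{Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $R\ge\max\{R_0,4\|\vr_0\|_\infty\}$. If $t_2\in(0,T^*)$ and $\vr\le R$ on $[0,t_2]\times\Omega$, we obtain an admissible interval $[t_1,t_2]$ as follows.
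\begin{itemize}
\item[(a)] If $t_2\le2R^m$, we take $t_1\in(0,t_2)$ so small that $D(t_1)\le D(0)+1$ and $\max\vr(t_1)<R/2$.
\item[(b)] If $t_2>2R^m$, we use \eqref{energy} to find $t_1\in(t_2-2R^m,t_2-R^m)$ with $D(t_1)\le E_0$.
\end{itemize}

Suppose that the density reaches the value $R$, for the first time at $t_2$. We show that this is impossible when $R$ is large. Choose $t_1$ as above and a label $y$ with $\vr(t_2,X(t_2,y))=R$. The function $r(t)=\vr(t,X(t,y))$ is of class $C^1$ and satisfies $r'=-r\theta$. Here and below, $\theta$, $b$, $\pi$ and $F$ are evaluated along this trajectory. Let $\tau\in[t_1,t_2]$ be the smallest time such that $r\ge R/2$ on $[\tau,t_2]$.

Consider first $t\in[\tau,t_2]\cap A$. If $r'(t)>0$, then $\theta<0$, and (H3) gives
\[
\Phi\ge|F|=|b|+\pi\ge c_0\,r'\log^\kappa(e+r').
\]
Treating the cases $r'\le\sqrt\Phi$ and $r'>\sqrt\Phi$ separately, we find that $r'\le C\Phi/\log^\kappa\Phi$. This also holds when $r'\le0$. On $A$ we have $\log\Phi\ge\frac12\log R$. Since $\kappa>2$, Proposition \ref{key} yields
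\begin{equation}\label{gain}
\int_{[\tau,t_2]\cap A}r'\dt\le\frac{CR}{\log^{\kappa-2}R}\le\frac R4
\end{equation}
for large $R$.

Consider next $t\in[\tau,t_2]\setminus A$. Then
\[
b=F+\pi\ge(R/2)^\gamma-(R/4)^\gamma\ge(R/4)^\gamma.
\]
Hence $\theta>0$, and by \eqref{bprop} either $\theta\ge1$ or $(R/4)^\gamma\le CR^m\theta$. As $m\ge\gamma$, we have $\theta\ge cR^{\gamma-m}$ in both cases. Thus $r'\le-cR^{1+\gamma-m}$, and together with \eqref{gain} we get
\begin{equation}\label{balance}
0\le R-r(\tau)\le\frac R4-cR^{1+\gamma-m}\,\bigl|[\tau,t_2]\setminus A\bigr|.
\end{equation}

In particular $r(\tau)\ge3R/4$. By the minimality of $\tau$, this forces $\tau=t_1$, and it rules out case (a). Therefore $t_2-\tau\ge R^m$. Since $\Phi/\log^2\Phi\ge1$ on $A$, estimate \eqref{keyest} gives $|A|\le CR$. As $m\ge2$, we have $|[\tau,t_2]\setminus A|\ge R^m/2$ for large $R$. Then \eqref{balance} implies $0\le R/4-cR^{1+\gamma}$, which is false for large $R$.

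We have found a number $R$, depending only on \eqref{data}, such that $\vr<R$ on $[0,T^*)\times\Omega$. We fix this $R$. Every $t_2\in(0,T^*)$ is now the right endpoint of an admissible interval, so \eqref{zeta1} and \eqref{Ycomp} give $\Y+D\le C$ on $[0,T^*)$. Since $\Y'=Y'$, the last assertion of the theorem follows from \eqref{Yineq}.
\end{proof}

\section{Appendix}

We collect the results from the literature that were used above.

The first is maximal regularity for a normally elliptic system. The symbol in question, $\alpha_1|\xi|^2\Id+\alpha_2\,\xi\otimes\xi$, is symmetric and positive definite. See \cite[Section 5]{DHP} and \cite[Chapter 6]{PrSi} for coefficients independent of time, and \cite{PrSc} for the passage to coefficients continuous in time.

\begin{Theorem}\label{maxreg}
Let $1<p,q<\infty$ and $T<\infty$. Let $\alpha_1,\alpha_2\in C([0,T]\times\Omega)$ with $\alpha_1>0$ and $\alpha_2\ge0$. For all $f\in L^p(0,T;L^q)$ and $w_0\in B^{2-2/p}_{q,p}$, the problem
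\[
\partial_tw-\alpha_1\Delta w-\alpha_2\nabla\dvr w=f,\qquad w(0)=w_0,
\]
has a unique solution $w\in\V_T$. It satisfies
\[
\|w\|_{\V_T}\le C\bigl(\|f\|_{L^p(0,T;L^q)}+\|w_0\|_{B^{2-2/p}_{q,p}}\bigr)
\]
with $C$ independent of $f$ and $w_0$.
\end{Theorem}

The next inequalities are due to Calder\'on and Zygmund, to Trudinger, to Brezis and Wainger \cite{BrWa}, and to Beale, Kato and Majda \cite{BKM}, respectively. The form of the last one with nonzero divergence is in \cite{HLX}. Periodic versions of the last three are recorded in \cite[Section 2]{FHL}.

\begin{Lemma}
On $\Omega=\R^2/\mathbb Z^2$, for $2\le r<\infty$ and $2<q<\infty$,
\begin{align}
\|\nabla w\|_r&\le C_r\bigl(\|\dvr w\|_r+\|\curl w\|_r\bigr),\label{CZ}\\
\|f\|_r&\le C\sqrt r\,\|f\|_{H^1},\label{trudinger}\\
\|f\|_\infty&\le C\bigl(1+\|f\|_{H^1}\bigr)\log^{1/2}\bigl(e+\|f\|_{W^{1,4}}\bigr),\label{BW}\\
\|\nabla w\|_\infty&\le C_q\bigl(1+\|\dvr w\|_\infty+\|\curl w\|_\infty\bigr)\log\bigl(e+\|\nabla^2w\|_q\bigr),\label{BKM}
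\end{align}
where $C$ is an absolute constant.
\end{Lemma}

\begin{Lemma}[Lemma B.1 in Chapter II of \cite{KiSt}]\label{stampacchia}
Let $\psi:[k_0,\infty)\to[0,\infty)$ be nonincreasing. Assume that there are $C,\nu,\sigma>0$ such that $\psi(l)\le C(l-k)^{-\nu}\psi(k)^{1+\sigma}$ for all $l>k\ge k_0$. Then $\psi(k)=0$ for some finite $k$.
\end{Lemma}

\begin{Theorem}[Theorem 10.1 in Chapter III of \cite{LSU}]\label{nash}
Let $t_0<T<\infty$, $r>2$ and $f\in L^\infty(t_0,T;L^r)$. Let $a$ be a measurable function on $(t_0,T)\times\Omega$ that lies between two positive constants. Let $\theta\in C([t_0,T);L^2)\cap L^2_{loc}([t_0,T);H^1)$ be a bounded weak solution of
\[
\partial_t\theta-\dvr(a\nabla\theta)=\dvr f.
\]
Then $\theta$ is uniformly H\"older continuous on $[t_1,T)\times\Omega$ for every $t_1\in(t_0,T)$.
\end{Theorem}

\end{document}
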